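# Signing Omitted Variable Bias from a Causal Diagram: Complete Criteria for Linear and Monotone Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Researchers who cannot measure a confounder often argue that they at least know which way it distorts their estimate. The argument rests on a causal diagram whose arrows are marked as positive or negative. However, the available rules for turning these marks into a direction of bias are only sufficient or are confined to special diagrams, and multiplying signs along open paths can give the wrong answer. We give necessary and sufficient criteria. For linear models, we extend Wright's path rule to partial covariances in every directed acyclic graph, and we determine which signs the bias of a regression coefficient can take under any set of controls, including post-treatment controls. For nonparametric monotone models with a binary treatment and pretreatment controls, the bias is always nonnegative exactly when every open back-door path is positive and has no arrow into an ancestor of the controls. The monotone criterion can be checked in cubic time. The linear criterion can be checked in randomized cubic time whenever no control is, or descends from, a mediator or an affected outcome.

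## 1. Introduction

Adjustment for covariates rarely removes all confounding, so an observational estimate usually comes with an argument about the bias that remains. Sensitivity analysis bounds the size of this bias, given assumptions about the strength of the omitted variables (Cinelli & Hazlett, 2020). An older kind of argument uses only signs. If an omitted variable raises both treatment and outcome, the estimate is too large, and so it bounds the causal effect from above.

With several omitted variables and several controls, it is no longer clear when this reasoning is valid. Whether the bias is *zero* in every model has a complete graphical answer (Shpitser, VanderWeele, & Robins, 2010). Whether it is *nonnegative* in every model has, to our knowledge, only partial answers. VanderWeele, Hernán, and Robins (2008) and VanderWeele and Robins (2010) gave sufficient conditions in monotone models. For linear models, Peña (2020a, 2020b) treated singly connected diagrams and a larger class without open colliders, and left open how to correct Wright's rule path by path after conditioning.

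This paper answers the question for both model classes. We start with an example (Section 2) and review the existing rules (Section 3). We then express a partial covariance as a signed sum over routes with nonnegative weights (Section 4). The two complete criteria follow (Section 5), together with algorithms that check them without listing paths (Section 6). Section 7 discusses what remains open, and the appendices contain all proofs.

## 2. Running Example

Consider the effect of a training program ($A$) on earnings ($Y$). Motivation ($U$) raises enrollment and also raises skill ($Z$), which raises earnings. Work experience ($W$) raises skill too. None of $U$, $Z$, and $W$ is measured, but the analyst adjusts for an entry test score ($T$) that depends on skill and experience. The diagram has the positive arrows

$$U\to A,\quad U\to Z,\quad W\to Z,\quad Z\to Y,\quad Z\to T,$$

the arrow $A\to Y$ of unknown sign, and the arrow $W\to T$. The last arrow may well be negative, since experienced workers have been out of school for longer.

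The only back-door path is $A\leftarrow U\to Z\to Y$, and it is positive. One therefore expects an upward bias. In a linear model with coefficients $\lambda$ and error variances $\omega$, however, the regression coefficient $\beta$ and the causal effect $\tau$ satisfy

$$\beta-\tau=\lambda_{UA}\lambda_{UZ}\lambda_{ZY}\,\omega_U\,
\frac{\omega_T+\lambda_{WT}^2\omega_W+\lambda_{WZ}\lambda_{WT}\lambda_{ZT}\,\omega_W}{\sigma_{TT}\,\sigma_{AA\cdot T}}. \tag{1}$$

Here $\sigma_{TT}$ is the variance of $T$ and $\sigma_{AA\cdot T}$ is the partial variance of $A$ given $T$. Take $\lambda_{WZ}=3$ and set all other parameters except $\lambda_{WT}$ to one. The bias is $1/5$ if $\lambda_{WT}=-3$, but it is $-1/13$ if $\lambda_{WT}=-1$. An arrow that lies on no back-door path has reversed the bias.

## 3. Review and Limits of Existing Sign Rules

### 3.1. Signed Causal Diagrams

**Definitions.** A *signed diagram* is a directed acyclic graph $G$ on a set $V$ of $n$ nodes, with each arrow labeled $+$, $-$, or $?$. Unobserved variables are ordinary nodes, so correlated errors are represented by common parents. We fix distinct nodes $A$ and $Y$ and a control set $S\subseteq V\setminus\{A,Y\}$. The set $\mathrm{An}(S)$ consists of $S$ and its ancestors.

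A path has no repeated nodes. It is *open* if its colliders lie in $\mathrm{An}(S)$ and its other nodes lie outside $S$. A *back-door path* runs from $A$ to $Y$ and begins with an arrow into $A$. The *sign* of a path with $c$ colliders is $(-1)^c$ times the product of its labels. A path that contains a $?$ has both signs. A path is *positive* if $+$ is its only sign.

**Model Assumptions.** We study two classes of models.

- **A1: Linear models.** $X_v=\sum_{u\to v}\lambda_{uv}X_u+\varepsilon_v$, with uncorrelated errors of variances $\omega_v>0$. The coefficient $\lambda_{uv}$ is nonnegative on a $+$ arrow, nonpositive on a $-$ arrow, and unrestricted otherwise.
- **A2: Monotone models.** $X_v=f_v(X_{\mathrm{pa}(v)},\varepsilon_v)$ is real valued, with independent errors. The measurable function $f_v$ is defined for all real parent values. It is nondecreasing in $X_u$ if $u\to v$ is labeled $+$ and nonincreasing if it is labeled $-$. The treatment is binary, the outcome is bounded, $S$ contains no descendant of $A$, and $0<P(A=1\mid S)<1$.

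**Estimands.** Under A1, write $\sigma_{uv\cdot S}$ for a partial covariance and $\lambda(\pi)$ for the product of the coefficients on $\pi$. The bias is $\beta-\tau$, where

$$\beta=\frac{\sigma_{AY\cdot S}}{\sigma_{AA\cdot S}},\qquad \tau=\sum_{\pi:\,A\to\cdots\to Y}\lambda(\pi).$$

Under A2, the bias is

$$E\{E(Y\mid A=1,S)-E(Y\mid A=0,S)\}-E(Y_1-Y_0),$$

where $Y_a$ is the outcome when $A$ is set to $a$. A sign is *attainable* for a quantity if, in some model of the class, the quantity is nonzero and has that sign.

### 3.2. Comparison to Earlier Results

Monotone signs on arrows go back to the qualitative probabilistic networks of Wellman (1990). VanderWeele et al. (2008) and VanderWeele and Robins (2010) brought them into causal inference and derived sufficient conditions for signing covariances and confounding bias. Nguyen, Dafoe, and Ogburn (2019) signed collider bias in particular binary structures.

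In linear models, Wright's (1921) rule covers $S=\emptyset$, and Pearl (2013) analyzed many small diagrams with controls. Peña (2020b) identified two situations that his conditional rule does not cover. In one, different paths need different corrections. In the other, a control is both a child of a node on the path and confounded with it, as $T$ is with $Z$.

Two general expansions are known. Jones and West (2005) expand a covariance over the paths of an undirected graph, with determinants as weights. Formula (2) below is a directed counterpart. Draisma, Sullivant, and Talaska (2013) expand every minor of the covariance matrix into monomials without cancellation. Their expansion does not decide signs, because a polynomial such as $(x-y)^2$ has a negative monomial and no negative values.

Our use of matchings follows the theory of sign-solvable linear systems (Brualdi & Shader, 1995). Within that theory, Shader (1995) studied when the signs of an entire least squares solution are determined.

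### 3.3. Implications for the Path-Sign Rule

The natural guess is that the attainable signs are the signs of the open noncausal paths. Section 2 shows that this rule can miss a sign.

The rule can also report a sign that never occurs. Consider the diagram

$$A\leftarrow U_1\to M_1\leftarrow U_2\to M_2\leftarrow U_3\to Y,\qquad M_1\to T\leftarrow M_2,$$

with all arrows positive and $S=\{T\}$. The first displayed path is open and positive. Yet in a linear model $\tau=0$ and $\sigma_{AY\cdot T}=-\sigma_{AT}\sigma_{TY}/\sigma_{TT}\le 0$.

A correct rule must therefore admit some walks that are not paths. It must also discard paths whose colliders compete for the same control.

## 4. General Path Formula

Both changes are made by the *split graph* $H$. This bipartite graph has an *equation* $v^\circ$ for each $v\in V$ and a *variable* $v$ for each $v\notin S$. An *own edge* joins each variable $v$ to $v^\circ$. Each arrow $u\to v$ with $u\notin S$ gives an edge joining $u$ to $v^\circ$, which we also call an arrow.

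A *route* is a path $\rho$ in $H$ from the variable $A$ to the variable $Y$. Its *colliders* are the equations at which two of its arrows meet, and $c(\rho)$ is their number. Its sign and $\lambda(\rho)$ are defined as for paths. Read in $G$, a route is a walk that may visit a node twice, once with both arrows pointing in and once with none pointing in.

A *support* of $\rho$ is a matching of $H$, disjoint from $\rho$, that covers every variable not on $\rho$. Most variables can be matched to their own equations. A collider outside $S$ has lost its equation to the route, so it displaces a child, which displaces a child in turn, until the chain reaches $S$ or returns to the route. A support requires these chains to be disjoint.

Let $L$ be the matrix with rows indexed by equations and columns by variables. Its entry is $1$ on an own edge, $-\lambda_{uv}$ on an arrow, and $0$ elsewhere. Put $d_v=1/\omega_v$ and $D=\mathrm{diag}(d_v)$. Delete the vertices of $\rho$ to obtain $L_\rho$ and $D_\rho$, and let $d(\rho)$ be the product of $d_v$ over the equations on $\rho$.

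**Theorem 1.** *Under A1,*

$$\sigma_{AY\cdot S}=\sum_{\rho}(-1)^{c(\rho)}\lambda(\rho)\,h(\rho),\qquad
h(\rho)=d(\rho)\,\frac{\det(L_\rho^\top D_\rho L_\rho)}{\det(L^\top DL)}\ \ge 0. \tag{2}$$

*The weight $h(\rho)$ vanishes identically if and only if $\rho$ has no support. The attainable signs of $\sigma_{AY\cdot S}$, and hence of $\beta$, are exactly the signs of the supported routes.*

The weight has a direct interpretation when $\rho$ has no collider. Let $t$ be the one node that no arrow of $\rho$ points into. Let $\tilde\sigma$ denote covariances after the other nodes of $\rho$ are fixed by intervention. With $S=\{s_1,\dots,s_k\}$,

$$h(\rho)=\sigma_{tt}\cdot\frac{\tilde\sigma_{tt\cdot S}}{\sigma_{tt}}
\prod_{j=1}^k\frac{\tilde\sigma_{s_js_j\cdot s_1\dots s_{j-1}}}{\sigma_{s_js_j\cdot s_1\dots s_{j-1}}}. \tag{3}$$

Thus each path carries Wright's weight $\sigma_{tt}$, corrected by its own product of partial variance ratios. A control that plays two roles contributes a further route. This covers both situations left open by Peña (2020b). Appendix A proves Theorem 1 and (3).

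## 5. Direction of the Bias from the Signs of Arrows

### 5.1. Under Linearity

Adjustment can distort an estimate in two ways. It can open noncausal routes, and it can change how much of a causal path is transmitted. The criterion has to account for both.

A *configuration* is a route together with one of its supports. Its *forward arrows* are the arrows of the support and the arrows that the route crosses from tail to head. The configuration is *causal* if its forward arrows contain a directed path from $A$ to $Y$. A directed path from $A$ to $Y$ in $G$ is *exposed* if one of its nodes other than $A$ lies in $\mathrm{An}(S)$.

**Theorem 2.** *Under A1 and for every control set $S$, the attainable signs of $\beta-\tau$ are exactly the following:*

1. *the sign of the route in each noncausal configuration;*
2. *the opposite of the sign of the route in each causal configuration whose route is not a directed path from $A$ to $Y$;*
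3. *the opposite of the sign of each exposed path.*

Appendix B contains the proof. We note two special cases.

First, suppose that no path is exposed, as happens whenever the controls precede treatment. The attainable signs are then simply the signs of the supported routes other than the directed paths from $A$ to $Y$.

Second, deleting the arrows that leave $S$ does not change $L$, and so does not change $\beta$. It turns $\tau$ into the effect of $A$ with $S$ held fixed. Applied to this smaller diagram, Theorem 2 signs the bias of $\beta$ as an estimate of the controlled direct effect.

### 5.2. Without Linearity

Under A2, conditioning on $S$ can destroy a monotone relationship among the ancestors of $S$. This turns out to be the only new obstacle.

**Theorem 3.** *The bias is nonnegative in every model satisfying A2 if and only if every open back-door path is positive and has no arrow pointing into $\mathrm{An}(S)$.*

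Appendix C contains the proof. Replacing $Y$ by $-Y$ gives the criterion for nonpositive bias. In particular, both signs are attainable as soon as one open back-door path has an arrow into $\mathrm{An}(S)$. This includes every open back-door path with a collider.

### 5.3. Illustration with the Training Program

With $S=\{T\}$, the running example has two routes besides $A\to Y$:

$$A\leftarrow U\to Z\to Y\qquad\text{and}\qquad A\leftarrow U\to Z\leftarrow W\to T\leftarrow Z\to Y .$$

Both are supported. Their weights are $\omega_U(\omega_T+\lambda_{WT}^2\omega_W)/\sigma_{TT}$ and $\omega_U\omega_W/\sigma_{TT}$, which gives (1). The second route has the sign of $W\to T$.

Under A2, the arrow $U\to Z$ points into $\mathrm{An}(T)$, so the bias can be negative even if $W$ is absent. For instance, let $U$ and $\eta$ be independent fair bits and set

$$Z=U+2\eta,\quad T=\lceil Z/2\rceil,\quad Y=1\{Z\ge2\},\quad P(A=1\mid U)=\tfrac14+\tfrac12U .$$

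Every mechanism is nondecreasing and the true effect is zero, but the adjusted contrast is $-1/4$.

**Table 1.** *Direction of the bias in the running example*

| Controls | Label of $W\to T$ | Linear models | Monotone models |
|---|---|---|---|
| none, or $W$ | any | $\ge0$ | $\ge0$ |
| $T$ | $+$ | $\ge0$ | either sign |
| $T$ | $-$ | either sign | either sign |
| $T$ and $W$ | any | $\ge0$ | either sign |

## 6. Checking the Criteria by Computation

### 6.1. Under Linearity

A diagram can have exponentially many routes. We avoid listing them by computing in characteristic two, a device also used to control the parity of cycles by Björklund, Husfeldt, and Kaski (2022).

Regard the $d_v$ and the entries $\ell_e$ of $L$ on the edges $e$ of $H$ as indeterminates. Let $N$ be the $(A,Y)$ entry of the adjugate of $K=L^\top DL$, reduced modulo 2. Write $\partial_e=\partial/\partial\ell_e$ and define

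$$N^-=\sum_{e\text{ labeled }-}\ell_e\,\partial_eN+\sum_{\{e,f\}}\ell_e\ell_f\,\partial_e\partial_fN,\qquad N^+=N+N^-. \tag{4}$$

The second sum runs over unordered pairs of distinct arrows into the same equation.

The test draws all indeterminates independently and uniformly from a finite field $\mathbb F$ of characteristic two. If $K$ is singular, it reports nothing. Otherwise it reports $+$ if $N^+\ne0$, reports $-$ if $N^-\ne0$, and reports both if $\partial_eN\neq0$ for some arrow $e$ labeled $?$.

**Theorem 4.** *The test uses $O(n^3)$ operations in $\mathbb F$. Every sign it reports is attainable for $\sigma_{AY\cdot S}$, and it reports each attainable sign with probability at least $1-6n/|\mathbb F|$. If no path is exposed, the same holds for $\beta-\tau$ when the test is run after deleting the arrows from $A$ into $\mathrm{An}(Y)$.*

### 6.2. Without Linearity

Join two nodes of $\mathrm{An}(S)\setminus S$ when both belong to $\{v\}\cup\mathrm{pa}(v)$ for some $v\in\mathrm{An}(S)$. Call the connected components *clusters*. Form a diagram $G^*$ from $G$ as follows.

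1. Delete $S$, the arrows out of $A$, and the arrows into $\mathrm{An}(S)$.
2. Give each cluster a new root, with a $?$ arrow to each of its members.
3. Add a node $Y'$ and a positive arrow $Y\to Y'$.
4. Keep only $A$, $Y'$, and their ancestors.

A node $w$ *dominates* $v$ if it lies on every directed path from $v$ to $\{A,Y'\}$. A node is *free* if no other node dominates it.

**Theorem 5.** *The condition of Theorem 3 holds if and only if, for each free node of $G^*$, the directed paths from it to $\{A,Y'\}$ contain no $?$ and all have the same sign. This can be decided deterministically in time $O(n^3)$.*

Appendix D proves Theorems 4 and 5.

## 7. Discussion

We have determined when the signs of the arrows in a causal diagram fix the direction of omitted variable bias. Three conclusions follow.

First, the criteria cannot be improved without further assumptions. When one of them allows a sign, some model compatible with the diagram produces that sign.

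Second, open paths are the right objects for deciding whether bias is present, but not for signing it in linear models. Supported routes take their place.

Third, linearity does real work in a sign argument. Table 1 shows that adjusting for a proxy can preserve the direction of the bias under linearity and lose it under monotonicity alone.

The results also have limits. Theorem 2 covers every control set, but we do not know whether its criterion can be checked in polynomial time when some path is exposed. We have not derandomized Theorem 4. Theorem 3 requires a binary treatment and controls that it does not affect. Finally, the criteria use the diagram alone, and the observed distribution may rule out a sign that the diagram allows.

## Appendix A: Proof of the Path Formula

Let $m=|V\setminus S|$. The matrix $K=L^\top DL$ is the $V\setminus S$ block of the inverse covariance matrix, so $K^{-1}$ contains the partial covariances given $S$.

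We allow the entries $\ell_e$ on own edges to be arbitrary positive numbers. This does not enlarge the model class. Dividing row $v$ by its own entry and multiplying $d_v$ by the square of that entry preserves $K$ and all signs.

We also assume, here and in Appendix B, that no arrow is labeled $?$. The general statements follow by taking the union over all ways of replacing each $?$ by $+$ or $-$.

**Matchings.** Let $R$ be a set of $m-1$ equations and put $d(R)=\prod_{v^\circ\in R}d_v$. Let $p_R$ be the determinant of the matrix formed by the unit row for $A$ followed by the rows $R$ of $L$. Define $q_R$ in the same way with $Y$ in place of $A$. The Cauchy–Binet formula gives

$$\mathrm{adj}(K)_{AY}=\sum_Rd(R)\,p_Rq_R,\qquad \mathrm{adj}(K)_{AA}=\sum_Rd(R)\,p_R^2. \tag{5}$$

An *$A$-matching* matches $R$ onto the variables other than $A$. A *$Y$-matching* matches $R$ onto the variables other than $Y$. Expanding the determinants gives $p_R=\sum_\alpha w(\alpha)$ over $A$-matchings and $q_R=\sum_\gamma w(\gamma)$ over $Y$-matchings. Here $w$ is the product of the entries times the sign of the permutation.

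In the symmetric difference $\alpha\triangle\gamma$, the variables $A$ and $Y$ have degree one and all other vertices have degree zero or two. Hence $\alpha\triangle\gamma$ consists of one route $\rho=u_0r_1u_1\cdots r_ku_k$ and possibly some cycles. The edges $r_iu_{i-1}$ belong to $\gamma$ and the edges $r_iu_i$ belong to $\alpha$.

Thus $\alpha\triangle\rho$ is a $Y$-matching and $\gamma\triangle\rho$ is an $A$-matching. Switching along $\rho$ changes the permutation by a cycle of length $k+1$, so

$$\frac{w(\alpha\triangle\rho)}{w(\alpha)}=\frac{w(\gamma)}{w(\gamma\triangle\rho)}
=(-1)^k\prod_{i=1}^k\frac{\ell_{r_iu_{i-1}}}{\ell_{r_iu_i}}. \tag{6}$$

The route has $k+c(\rho)$ arrows, each with entry $-\lambda$. Hence this ratio has the sign of $\rho$.

Call $\alpha$ and $\gamma$ *adjacent* if $\alpha\triangle\gamma$ has no cycles. Adjacent pairs correspond to configurations, with route $\alpha\triangle\gamma$ and support $\alpha\cap\gamma$. The forward arrows are the arrows of $\gamma$. By (6), $w(\alpha)w(\gamma)$ has the sign of the route.

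**The Formula.** Fix $\rho$. A pair $(\alpha,\gamma)$ with route $\rho$ is specified by two supports of $\rho$ that cover the same set $\tilde R$ of equations. Sum $w(\alpha)w(\gamma)$ over these pairs for fixed $\tilde R$. By (6), the result is

$$(-1)^k\Big(\prod_{e\in\rho}\ell_e\Big)\big(\det L_\rho[\tilde R]\big)^2,$$

where $L_\rho[\tilde R]$ consists of the rows $\tilde R$ of $L_\rho$. Summing over $\tilde R$ and applying Cauchy–Binet again yields the polynomial identity

$$\mathrm{adj}(K)_{AY}=\sum_\rho(-1)^k\Big(\prod_{e\in\rho}\ell_e\Big)\,d(\rho)\det(L_\rho^\top D_\rho L_\rho). \tag{7}$$

When the own entries equal one, this is (2). Some $\det L_\rho[\tilde R]$ is a nonzero polynomial exactly when $\rho$ has a support.

**Attainable Signs.** By (2), every attainable sign is the sign of a supported route. Conversely, take a configuration, with its pair $(\alpha,\gamma)$ and its set $R$. Give the entries on $\alpha\cup\gamma$ modulus one and the entries on all other edges modulus $\delta$. The graph $\alpha\cup\gamma$ contains only one matching of each kind, so $p_Rq_R\to w(\alpha)w(\gamma)$ as $\delta\to0$.

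Fix a small $\delta$. Let $d_v=x$ on $R$ and $d_v=1$ elsewhere. As $x\to\infty$, the term of $R$ dominates (5), and $\sigma_{AY\cdot S}$ takes the sign of the route.

**Formula (3).** Jacobi's identity for complementary minors gives $\det K=\det\Sigma_{SS}\prod_vd_v$, where $\Sigma$ is the covariance matrix. If $\rho$ has no collider, then $L_\rho$ is the matrix $L$ of the intervened model with control set $S\cup\{t\}$. Applying the identity to both models gives

$$h(\rho)=\det\tilde\Sigma_{S\cup\{t\},\,S\cup\{t\}}\big/\det\Sigma_{SS}.$$

Writing each determinant as a product of partial variances gives (3). ∎

## Appendix B: Proof of the Linear Criterion

We show that $\beta\le\tau$ in every model if and only if every sign listed in Theorem 2 is $-$. Replacing $X_Y$ by $-X_Y$ gives the other half of the theorem. By (5), $\beta-\tau$ has the sign of

$$\sum_Rd(R)\,p_R\,(q_R-\tau p_R). \tag{8}$$

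**Three Facts.** Fix $R$. Call a $Y$-matching *causal* if its arrows contain a directed path from $A$ to $Y$.

*Fact 1. A causal $\gamma$ contains exactly one such path $\pi$, and it is adjacent to the $A$-matching $\gamma\triangle\pi$. If the own entries equal one, then $w(\gamma)=\lambda(\pi)\,w(\gamma\triangle\pi)$.*

Here $\pi$ is viewed as a route. Uniqueness holds because each variable lies on at most one edge of $\gamma$. The rest follows from (6).

*Fact 2. If the route of a configuration begins with $A\to v$ and $v\notin\mathrm{An}(S)$, then it is a directed path. If $\pi$ is not exposed, then $\alpha\triangle\pi$ is a $Y$-matching for every $\alpha$, and $\alpha$ is its only neighbor.*

In an $A$-matching, every node outside $\mathrm{An}(S\cup\{A\})$ is matched to its own equation. This follows by induction in reverse topological order, because the equations of its children are already taken. An alternating route that enters the equation of such a node must therefore take the own edge and then an arrow to a child, which is again such a node. Both claims follow.

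*Fact 3. Let $\mathcal C$ be a connected component of the adjacency graph on the matchings of $R$. Let $p_{\mathcal C}$ and $q_{\mathcal C}$ be the sums of $w$ over its $A$-matchings and its $Y$-matchings. Then*

$$p_{\mathcal C}\,q_R=p_R\,q_{\mathcal C}. \tag{9}$$

The difference of the two sides is

$$\sum_{\alpha,\gamma}\big(1\{\alpha\in\mathcal C\}-1\{\gamma\in\mathcal C\}\big)\,w(\alpha)w(\gamma).$$

Consider the involution $(\alpha,\gamma)\mapsto(\gamma\triangle\rho,\alpha\triangle\rho)$, where $\rho$ is the route in $\alpha\triangle\gamma$. It preserves $w(\alpha)w(\gamma)$ by (6). It negates the first factor, because $\gamma\triangle\rho$ is adjacent to $\gamma$ and $\alpha\triangle\rho$ is adjacent to $\alpha$. So the sum is zero.

**Sufficiency.** Suppose that every listed sign is $-$. Let the own entries equal one. By continuity we may assume that no coefficient is zero. Fix an $R$ that has an $A$-matching, and a component $\mathcal C$ that contains one.

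We claim that all neighbors of a $Y$-matching $\gamma$ have weights of the same sign.

- If $\gamma$ is not causal, item 1 gives each neighbor the sign opposite to that of $w(\gamma)$.
- If $\gamma$ is causal and its path is exposed, items 2 and 3 give each neighbor the sign of $w(\gamma)$.
- If its path is not exposed, it has only one neighbor by Fact 2.

Hence all $A$-matchings in $\mathcal C$ have the same sign. After negating all weights for this $R$ if necessary, we take that sign to be positive. The noncausal members of $\mathcal C$ then have negative weight, and Fact 1 gives

$$q_{\mathcal C}\le\sum_\pi\lambda(\pi)\,p_{\mathcal C,\pi}.$$

The sum runs over all directed paths from $A$ to $Y$ in $G$. The term $p_{\mathcal C,\pi}$ is the sum of $w(\gamma\triangle\pi)$ over the $\gamma\in\mathcal C$ that contain the arrows of $\pi$.

If $\pi$ is exposed, then $\lambda(\pi)>0$ by item 3, and $p_{\mathcal C,\pi}\le p_{\mathcal C}$. If it is not exposed, then $p_{\mathcal C,\pi}=p_{\mathcal C}$ by Fact 2. Therefore $q_{\mathcal C}\le\tau p_{\mathcal C}$, with $p_{\mathcal C}>0$. By (9), $p_Rq_R\le\tau p_R^2$, so every term of (8) is nonpositive.

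**Necessity.** Suppose that $\beta\le\tau$ in every model.

*Step 1: exposed paths are positive.* Let $v$ be the last node of an exposed path $\pi$ that lies in $\mathrm{An}(S)$. Choose a directed path from $v$ to $S$, stopped at its first node in $S$. It meets $\pi$ only at $v$. Keep nonzero coefficients only on these two paths, and let the error variances after $v$ on the second path tend to zero.

In the limit the regression controls for $X_v$. Since $Y$ is a multiple of $X_v$ plus errors that are uncorrelated with the regressors, $\beta\to0$. Meanwhile $\tau=\lambda(\pi)$, so $\lambda(\pi)>0$. This settles item 3.

Now fix a configuration, with its set $R$ and its component $\mathcal C$. Letting $d_v\to\infty$ on $R$ in (8) shows that $p_R(q_R-\tau p_R)\le0$. The polynomial $p_R$ is nonzero, so (9) and continuity give

$$q_{\mathcal C}/p_{\mathcal C}\le\tau\quad\text{wherever }p_{\mathcal C}\ne0. \tag{10}$$

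This holds on the open orthant $\mathcal O$ of entries $(\ell_e)$ with the prescribed signs. We hold the coefficients on arrows out of $S$ fixed, so $\tau$ is a continuous function on $\mathcal O$.

*Step 2: every common factor $f$ of $p_{\mathcal C}$ and $q_{\mathcal C}$ is a monomial.* Both polynomials have degree at most one in each $\ell_e$, so $p_{\mathcal C}/f$ and $q_{\mathcal C}/f$ involve no variable of $f$. Identify monomials with edge sets. The matchings in $\mathcal C$ are then exactly the unions of a monomial of $f$ with a monomial of one of these quotients.

Let $\alpha=a\cup b$ and $\gamma=a'\cup b'$ be adjacent, where $a$ and $a'$ come from $f$. Then $a\cup b'$ is also a $Y$-matching, so $b\triangle b'$ contains a route. But $\alpha\triangle\gamma=(a\triangle a')\cup(b\triangle b')$ is a single route. Hence $a=a'$. Since $\mathcal C$ is connected, $f$ has only one monomial.

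*Step 3: all $A$-matchings in $\mathcal C$ have the same sign on $\mathcal O$.* Suppose not. Each term of $p_{\mathcal C}$ dominates when its entries have modulus one and the others are small. So $p_{\mathcal C}$ takes both signs on $\mathcal O$, and so does one of its irreducible factors $f$. This $f$ is not a monomial, and by Step 2 it does not divide $q_{\mathcal C}$.

Move between two generic points at which $f$ has opposite signs, one coordinate at a time. This gives a coordinate $x$ such that $f=f_0+xf_1$ has a simple root in $\mathcal O$ for an open set of values of the other coordinates.

Write $q_{\mathcal C}=q_0+xq_1$. The polynomial $q_0f_1-q_1f_0$ is nonzero, since otherwise $f_1q_{\mathcal C}=q_1f$ and $f$ would divide $q_{\mathcal C}$. Choose the other coordinates in the open set so that $q_0f_1-q_1f_0\neq0$ and $p_{\mathcal C}/f\neq0$. Then $q_{\mathcal C}/p_{\mathcal C}$ has a simple pole in $x$ inside $\mathcal O$. It tends to $+\infty$ on one side of the pole, which contradicts (10).

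As before, we take the common sign to be positive.

*Step 4: noncausal configurations.* Let $\gamma\in\mathcal C$ be noncausal. Give the own edges and the arrows of $\gamma$ entries of modulus one, and give all other arrows modulus $\delta\to0$. Only matchings made of own edges and arrows of $\gamma$ keep a nonzero weight in the limit.

No $Y$-matching other than $\gamma$ is of this kind, since its symmetric difference with $\gamma$ would give a directed cycle in $G$. No $A$-matching is of this kind, since the route in its symmetric difference with $\gamma$ would be a directed path from $A$ to $Y$ in $\gamma$.

Hence $q_{\mathcal C}\to w(\gamma)=\pm1$ and $p_{\mathcal C}\to0$ from above, while $\tau$ stays bounded. By (10), $w(\gamma)<0$. So the route is negative, which settles item 1.

*Step 5: causal configurations.* Let $(\alpha,\gamma)$ be causal with path $\pi$, and suppose that its route is not $\pi$. By Fact 2, $\pi$ is exposed, and by Step 1 it is positive. Fact 1 and Step 3 give $w(\gamma)>0$ and $w(\alpha)>0$. So the route is positive, which settles item 2. ∎

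## Appendix C: Proof of the Monotone Criterion

Put $e(S)=P(A=1\mid S)$. Since $Y=Y_a$ when $A=a$, the bias equals

$$E\left[\frac{\mathrm{Cov}(A,Y_1\mid S)}{e(S)}+\frac{\mathrm{Cov}(A,Y_0\mid S)}{1-e(S)}\right]. \tag{11}$$

We use two standard results.

- Two sets of nodes are joined by an open path given $S$ exactly when they are connected, avoiding $S$, in the moral graph of the smallest ancestral set that contains them and $S$. If they are not so joined, they are independent given $S$ (Lauritzen, Dawid, Larsen, & Leimer, 1990).
- Two bounded nondecreasing functions of independent real random variables have nonnegative covariance (Esary, Proschan, & Walkup, 1967).

The second result also underlies the sufficient conditions of VanderWeele and Robins (2010).

**Sufficiency.** Suppose that the condition of Theorem 3 holds.

*Step 1: reduction to $G^*$.* The clusters are mutually independent given $S$. The errors outside $\mathrm{An}(S)$ are independent of all variables in $\mathrm{An}(S)$. Fix $a$ and a value $s$ of the controls. Let each new root encode, as one real number, a draw of its cluster given $S=s$. Substitute $a$ and $s$ into the remaining mechanisms, and put $Y'=Y$.

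This defines monotone mechanisms with independent errors on $G^*$. For almost every $s$, the pair $(A,Y')$ has the conditional law of $(A,Y_a)$. By (11), it suffices to show that $\mathrm{Cov}(A,Y')\ge0$.

*Step 2: every collider-free path between $A$ and $Y'$ in $G^*$ is positive.* If the top node of the path is not a new root, removing $Y'$ leaves an open back-door path of $G$, which is positive.

Otherwise the path leaves the root through two distinct members $u$ and $u'$ of one cluster, and it has no other node in $\mathrm{An}(S)$. The nodes $u$ and $u'$ are joined by an open path of $G$, which lies within $\mathrm{An}(S)$. Substituting that path for the root gives an open back-door path with an arrow into $\mathrm{An}(S)$. This is excluded.

*Step 3: blocks.* The dominators of a node occur in a fixed order along its paths to $\{A,Y'\}$, and each is dominated by the later ones. So exactly one of them is free, namely the last. For a free node $w$, let its *block* be the set of nodes that $w$ dominates.

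An arrow can leave this block only from $w$. Hence $X_w$ is a function of the errors in its block and of earlier free nodes. A *link* is a directed path of positive length from one free node to another with no free node in its interior. The interior of a link lies in the block of its last node.

*Step 4: there are signs $\theta(w)$ on the free nodes, with $\theta(A)=\theta(Y')=+$, such that each link from $u$ to $w$ has the single sign $\theta(u)\theta(w)$.* We proceed in reverse topological order. Let $u\notin\{A,Y'\}$ be free. Its links reach at least two distinct free nodes, since otherwise their common end would dominate $u$.

Take links $\kappa$ and $\kappa'$ from $u$ to distinct nodes $w$ and $w'$. No node dominates both $w$ and $w'$. By Menger's theorem there are two disjoint directed paths from $\{w,w'\}$ to $\{A,Y'\}$. The path from $w'$ avoids the block of $w$, because it could leave that block only through $w$, and the same holds with $w$ and $w'$ exchanged.

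The two links and the two paths therefore form a collider-free path between $A$ and $Y'$. By Step 2 and induction, neither link contains a $?$, and

$$\mathrm{sign}(\kappa)\,\theta(w)=\mathrm{sign}(\kappa')\,\theta(w').$$

This holds for any two links from $u$ with distinct ends, so the value is the same for all links from $u$. Call it $\theta(u)$.

*Step 5: conclusion.* Composing the monotone mechanisms within a block shows that $\theta(w)X_w$ is a nondecreasing function of the earlier variables $\theta(u)X_u$, for fixed block errors. Different blocks have independent errors.

Generate each $\theta(w)X_w$ from its conditional quantile function and a fresh uniform variable. This preserves the joint law and makes $A$ and $Y'$ nondecreasing functions of independent uniforms. Hence $\mathrm{Cov}(A,Y')\ge0$.

**Necessity.** Suppose that the condition fails. We construct models in which $A$ has no effect and $\mathrm{Cov}(A,Y\mid S)\le0$, with strict inequality in one stratum. By (11), the bias is then negative.

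Each model is built on an open back-door path. Its *sources*, the nodes with no incoming arrow on the path, are independent fair bits. Each arrow passes on a bit $\xi$ as $\xi$ or as $1-\xi$, according to its label, and a $?$ permits either. The treatment equals the bit it receives with probability $3/4$. Nodes that we do not mention are constant.

*Case 1: some collider-free open back-door path has sign $-$.* Passing one bit along it makes $\mathrm{Cov}(A,Y)<0$ with $S$ constant.

If Case 1 does not apply, some open back-door path has an arrow into $\mathrm{An}(S)$. Choose such a path with the fewest colliders. A *tail* is a directed path to $S$, stopped at its first node in $S$. We pass values down tails unchanged, or negated where a label requires it.

*Case 2: the chosen path has no collider.* The path is positive, and some node $v$ other than its source has a tail. Replace $v$ by the last node of that tail on the path, so that the tail meets the path only at $v$. This $v$ is neither the source nor $A$.

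Let $\xi$ be the bit that $v$ receives and let $\eta$ be a fresh fair bit. Put $X_v=\xi+2\eta$. Send $\lceil X_v/2\rceil$ down the tail and, unless $v=Y$, pass $1\{X_v\ge2\}=\eta$ along the path.

The tail values $0$ and $2$ determine $Y$. The value $1$ leaves $\xi$ uniform and forces $\eta=1-\xi$ and $X_v=2-\xi$. In this stratum the path is reversed at $v$, so the covariance is negative.

*Case 3: the chosen path has colliders.* Choose a tail for each collider. We first show that the tails are disjoint from one another and meet the path only where they start. This kind of rerouting is familiar from the completeness of d-separation (Geiger, Verma, & Pearl, 1990).

Suppose that the tail of $c$ first returns to the path at $w$. Then $w\ne A$. Replace the stretch between $c$ and $w$ by this part of the tail. The result is an open back-door path with an arrow into $\mathrm{An}(S)$, and $c$ is no longer a collider. The node $w$ can become a new collider only if the deleted stretch began with an arrow out of $w$. In that case the stretch contained another collider, by acyclicity. So the number of colliders falls, a contradiction.

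If two tails meet, rerouting through their first common node replaces at least two colliders by one. This is again a contradiction.

Now let each collider combine the two bits $\xi$ and $\xi'$ that it receives into either

$$\xi+\xi'\qquad\text{or}\qquad\xi+2\xi'+3\eta,$$

where $\eta$ is a fresh fair bit, and send the result down its tail. In the first form, the value $1$ reveals only that $\xi\ne\xi'$. In the second form, the value $3$ reveals only that $\xi=\xi'$. Every other value reveals both bits.

If any collider reveals its bits, then all sources are determined, and so is $Y$. In the one remaining stratum, the bit that $A$ receives is uniform, and $Y$ either always equals it or always differs from it. Changing the form of a single collider switches between these two outcomes. We choose the one with negative covariance. ∎

## Appendix D: Proofs for the Algorithms

**Theorem 4.** Squaring is additive in characteristic two. Applying Cauchy–Binet to each determinant in (7) therefore gives

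$$N=\sum_{(\rho,\mu)}d(\rho)\,d(\mu)\prod_{e\in\rho}\ell_e\prod_{e\in\mu}\ell_e^2 .$$

The sum runs over configurations, and $d(\mu)$ is the product of $d_v$ over the equations of the support $\mu$. Distinct configurations have distinct monomials.

The operator $\ell_e\partial_e$ multiplies a monomial by its exponent of $\ell_e$ modulo 2, which is $1\{e\in\rho\}$. So the operator in (4) multiplies the monomial by the number of negative arrows on $\rho$ plus $c(\rho)$, modulo 2. Counting $?$ as $+$, the polynomial $N^-$ is thus the sum over configurations with a negative route, and $N^+$ is the sum over those with a positive route. Likewise, $\partial_eN$ is a nonzero polynomial exactly when some supported route contains $e$.

By Theorem 1, a sign is attainable exactly when one of the polynomials that trigger it is nonzero. In particular, every reported sign is attainable.

The same expansion gives $\det K=\sum_\mu d(\mu)\prod_{e\in\mu}\ell_e^2$, over the matchings that cover all variables. This polynomial is nonzero, because the own edges form such a matching. Its product with a triggering polynomial has degree below $6n$. A nonzero polynomial of degree $r$ vanishes at a uniform point with probability at most $r/|\mathbb F|$ (Schwartz, 1980), which gives the error bound.

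For the running time, put $\Gamma=K^{-1}$, so that $N=\Gamma_{AY}\det K$. Since $\partial_e\det K=0$, it suffices to differentiate $\Gamma_{AY}$. Write $L_v$ for row $v^\circ$ of $L$ and $\mathbf 1_u$ for a unit column. For arrows $e=(u\to v)$ and $f=(u'\to v)$, the derivatives of $K$ are

$$K_e=d_v(\mathbf 1_uL_v+L_v^\top\mathbf 1_u^\top),\qquad K_{ef}=d_v(\mathbf 1_u\mathbf 1_{u'}^\top+\mathbf 1_{u'}\mathbf 1_u^\top),$$

and in characteristic two

$$\partial_e\Gamma=\Gamma K_e\Gamma,\qquad \partial_e\partial_f\Gamma=\Gamma(K_e\Gamma K_f+K_f\Gamma K_e+K_{ef})\Gamma .$$

Computing $\Gamma$, $L\Gamma$, and $L\Gamma L^\top$ takes $O(n^3)$ operations. After that, each of the $O(n^3)$ required derivatives takes a constant number of operations.

Finally, suppose that no path is exposed. By Fact 2, item 2 of Theorem 2 is empty, and a supported route begins with an arrow from $A$ into $\mathrm{An}(Y)$ exactly when it is a directed path. No support contains an arrow out of $A$. Deleting these arrows therefore leaves exactly the noncausal configurations, and Theorem 2 gives the last claim. ∎

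**Theorem 5.** Suppose that the condition of Theorem 3 holds. A directed path from a free node $w$ to $\{A,Y'\}$ is a chain of links, so by Step 4 of Appendix C it has the single sign $\theta(w)$.

Conversely, if each free node has such a common sign, these signs satisfy Step 4. Steps 1, 3, and 5 then show that the bias is always nonnegative, and Theorem 3 gives its condition.

To find the nodes that $w$ dominates, delete $w$ and search backward from $\{A,Y'\}$. Doing this for every $w$ takes time $O(n^3)$. One pass in reverse topological order then finds the set of signs of the directed paths from each node. ∎
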